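\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Val}{Val}

\numberwithin{equation}{subsection}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{conj}[subsection]{Conjecture}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bir}{\dashrightarrow}

\title{Gauss valuations and the base of a Fano type fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 MSC: 14E30, 14J17, 12J20}

\begin{document}

\begin{abstract}
Shokurov conjectured that if an $\epsilon$-lc pair $(X,B)$ is log Calabi--Yau over $Z$, with general fibres of Fano type, then adjunction gives a $\delta$-lc pair on $Z$ for a uniform $\delta>0$. In 2012 Birkar proved this when the general fibres, together with the support of the boundary, are bounded. We give a short proof of his theorem. The minimal model constructions and the lower bound for log canonical volumes are replaced by an elementary induction with polynomials and Gauss valuations. The resulting $\delta$ is linear in $\epsilon$.
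\end{abstract}

\maketitle

\section{Introduction}

Throughout, the ground field $k$ is algebraically closed of characteristic zero. Inductive arguments in birational geometry often pass from a variety $X$ to the base $Z$ of a fibration, and one needs to know how much worse the singularities can become. For Mori fibre spaces, M$^{\rm c}$Kernan predicted that a lower bound for the log discrepancies of $X$ gives one for those of $Z$. Shokurov's version of the problem starts from a klt pair $(X,B)$ and a contraction $f\colon X\to Z$ with $K_X+B\sim_\R 0/Z$. It concerns the discriminant part $B_Z$ and the moduli part $M_Z$ in the adjunction formula
$$
K_X+B\sim_\R f^*(K_Z+B_Z+M_Z).
$$
We use the formulation of \cite{B1}. The terminology is recalled in Section 2.

\begin{conj}[$S_{d,\epsilon,\mathcal P}$]\label{c-sh}
Fix a natural number $d$, a real number $\epsilon>0$, and a set of couples $\mathcal P$. These determine a number $\delta>0$ with the following property. Suppose that $f\colon X\to Z$ is a contraction and that
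\begin{itemize}
\item $(X,B)$ is a $d$-dimensional $\epsilon$-lc pair,
\item $K_X+B\sim_\R 0/Z$,
\item a general fibre $F$ is of Fano type, and
\item writing $K_F+B_F=(K_X+B)|_F$, the couple $(F,\Supp B_F)$ is isomorphic in codimension one to a member of $\mathcal P$.
\end{itemize}
Then the moduli part has a representative $M_Z\ge 0$ for which $(Z,B_Z+M_Z)$ is $\delta$-lc.
\end{conj}

Here $B$ has real coefficients, and $X,Z$ need not be projective. Our purpose is to give a simple proof of Birkar's theorem \cite[Theorem 1.3]{B1}, in the following slightly more precise form.

\begin{thm}\label{t-main}
For every bounded family of couples $\mathcal P$ there is a natural number $N$ such that Conjecture $S_{d,\epsilon,\mathcal P}$ holds, for all $d$ and $\epsilon$, with $\delta=\epsilon/N$.
\end{thm}

The first results on these questions are due to Mori and Prokhorov \cite{MP1,MP2} for terminal threefolds and to Alexeev and Borisov \cite{AB} for toric varieties. The proof in \cite{B1} cuts the base down to a curve and runs several minimal model programs to reach a model whose special fibre has bounded multiplicities. The bound comes from the theorem of Hacon, M$^{\rm c}$Kernan and Xu \cite[Theorem 1.3]{HMX2} on volumes, applied to the components of that fibre. Further minimal model programs handle divisors exceptional over $Z$ and compactify the fibration. Birkar later settled the conjecture with no boundedness assumption \cite{B2}, using boundedness of complements and of Fano varieties and the toroidal models of \cite{B3}. The recent work \cite{O1,O2} on klt complements and Cartier sections relies in turn on \cite{B2}. We do not reprove these stronger results.

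Here is the idea of our proof. A coefficient of the discriminant, on any model of $Z$, is computed by minimising the log discrepancy of a pluricanonical form over the valuations of $k(X)$ extending a given valuation $w$ of $K=k(Z)$. We project the generic fibre to $\A^n_K$ and replace the form by the coefficients of its minimal polynomial. In the direction of the last coordinate $x_n$, the log discrepancy is then concave except where poles branch off. So it suffices to consider valuations which are Gauss valuations in
$$
y=\frac{x_n-a_1}{a_2-a_1}
$$
for two poles $a_1,a_2$. Such a valuation has the same value group on $K(y)$ as on $K$. We may therefore take $K(y)$ as the new base field, and the relative dimension drops by one. This is Lemma \ref{l-key}. It is a statement about fields, so no model of a special fibre is constructed, and divisors exceptional over $Z$ need no separate treatment.

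Beyond resolution of singularities and general facts about families, we quote two theorems. The first is Ambro's theorem on the moduli part, which is used exactly as in \cite{B1}. The second is deformation invariance of volume in log smooth families, which serves only to find a projection of bounded degree defined over $K$. Its proof in \cite{HMX1} uses the minimal model program, but it says nothing about degenerate fibres, and it is one of the ingredients of \cite[Theorem 1.3]{HMX2}. Thus both theorems already underlie the original proof. No result of \cite{B1} is used.

Some ideas are borrowed. The log discrepancy of a form is, up to normalisation, the weight function that Musta\c{t}\u{a} and Nicaise \cite{MN} defined following Kontsevich and Soibelman. Its piecewise linear behaviour on curves is studied in \cite{BN}, and Jiao \cite[\S 4]{J} computes thresholds on $\PP^1$ over a discrete valuation ring by means of explicit valuations. Lemma \ref{l-gauss} is classical, see \cite{APZ}. Projecting and removing one variable at a time goes back to Jung, and fibrations by curves are the basis of de Jong's method as used in \cite{AK,B3}. Section 4 follows the arguments of \cite{Am}, \cite{FG} and \cite[\S 4]{B1}, and is included for completeness. Our contribution is the argument of Section 3.

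\section{Preliminaries}

\subsection{Pairs and Fano type varieties}
Varieties are quasi-projective. A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. Its \emph{general fibres} are those over the closed points of some non-empty open subset of $Z$.

A \emph{sub-pair} $(X,B)$ is a normal variety with an $\R$-divisor such that $K_X+B$ is $\R$-Cartier. It is a \emph{pair} if $B\ge0$. It is \emph{$\epsilon$-lc}, respectively \emph{klt}, if the log discrepancy $a(E,X,B)$ is $\ge\epsilon$, respectively $>0$, for all prime divisors $E$ over $X$. If $X$ is smooth, $\Supp B$ has simple normal crossings, and $0<\epsilon\le1$, then being $\epsilon$-lc just means that the coefficients of $B$ are $\le1-\epsilon$ \cite[Corollary 2.31]{KM}.

A projective variety $F$ is of \emph{Fano type} if $-(K_F+\Theta)$ is ample for some klt pair $(F,\Theta)$. We only need the consequence that $-K_F$ is big, that is, some multiple of it defines a birational map.

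\subsection{Adjunction for fibre spaces}
Let $f\colon X\to Z$ be a contraction and $(X,B)$ a sub-pair, klt over the generic point of $Z$, with $K_X+B\sim_\R f^*C$ for an $\R$-Cartier divisor $C$. For a prime divisor $D$ over $Z$ put
\begin{equation}\label{e-threshold}
t_D=\inf_E\frac{a(E,X,B)}{e_E},
\end{equation}
where $E$ runs over the prime divisors over $X$ such that $\ord_E|_{k(Z)}=e_E\ord_D$ with $e_E>0$. This is the lc threshold of the pullback of $D$ over the generic point of $D$. For a birational contraction $\sigma\colon Z'\to Z$, the \emph{discriminant part} and the \emph{moduli part} on $Z'$ are
$$
B_{Z'}=\sum_{D\subset Z'}(1-t_D)D,\qquad M_{Z'}=\sigma^*C-K_{Z'}-B_{Z'}.
$$
The latter is taken up to $\R$-linear equivalence, or $\Q$-linear equivalence for rational data. The $B_{Z'}$ form the \emph{discriminant b-divisor}. If $B\ge0$, then $B_Z\ge0$.

\begin{thm}[{\cite[Theorem 3.3]{Am}}]\label{t-ambro}
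Suppose in addition that $X,Z$ are projective, that $B,C$ are $\Q$-divisors with $K_X+B\sim_\Q f^*C$, and that $B$ is effective over the generic point of $Z$. Then there are a resolution $Z'\to Z$ and a contraction $Z'\to T$ such that $M_{Z'}$ is $\Q$-linearly equivalent to the pullback of a nef and big $\Q$-divisor on $T$, and such that the moduli part on every higher resolution is the pullback of $M_{Z'}$.
\end{thm}

\subsection{Couples and bounded families}\label{s-bounded}
A \emph{couple} $(F,D_F)$ is a normal projective variety with a reduced divisor. An \emph{isomorphism in codimension one} of couples is an isomorphism in codimension one of the varieties which matches the divisors. A set $\mathcal P$ of couples is a \emph{bounded family} if there are a projective morphism $S\to T$ of Noetherian $k$-schemes and a closed subscheme $G\subset S$ such that every $(F,D_F)\in\mathcal P$ satisfies $F\simeq S_t$ and $D_F\le G_t$, with $G_t$ a reduced divisor, for some closed point $t$.

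In that case the $F$ embed in a fixed projective space with $F$ and $D_F$ of bounded degree. Reduced equidimensional subschemes of bounded degree have finitely many Hilbert polynomials. Passing to Hilbert schemes, we may and will assume that $T$ is of finite type over $k$ and that $D_F=G_t$.

\subsection{Linear systems in families}\label{s-systems}
Let $S\to T$ be a contraction and $H$ an integral Weil divisor on $S$. After shrinking $T$, the sheaf $\mathcal O_S(H)$ restricts to $\mathcal O_{S_t}(H_t)$ on each fibre, and its direct image is free and commutes with base change. If this direct image is non-zero, it defines a dominant map $S\bir Y$ to a closed subvariety $Y\subset\PP^q_T$. After shrinking again, $Y$ is flat over $T$, the map $S_t\bir Y_t$ is the one defined by $|H_t|$, and it is birational if and only if $S\bir Y$ is.

\begin{thm}[{\cite[Theorem 1.8(3)]{HMX1}}]\label{t-inv}
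Let $W\to T$ be a smooth contraction of smooth varieties, and let $\Gamma$ be a reduced simple normal crossing divisor on $W$ whose strata are smooth over $T$. Then $\vol(K_{W_t}+\Gamma_t)$ does not depend on $t\in T$.
\end{thm}

In particular, if $K_W+\Gamma$ is big on one closed fibre, then it is big on the generic fibre. This holds even when $k$ is countable, because the geometric generic fibre becomes a closed fibre once $k$ is extended to $\overline{k(T)}$.

\subsection{Valuations and forms}\label{s-forms}
Let $L$ be a function field over $k$, of transcendence degree $p>0$. A valuation $v$ of $L$ is \emph{divisorial} if $v=\lambda\ord_E$, where $\lambda\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $L$. By a theorem of Zariski, a non-trivial discrete $\Q$-valued valuation of $L/k$ is divisorial exactly when its residue field has the largest possible transcendence degree, $p-1$ (see \cite[Lemma 2.45]{KM}). It follows that non-trivial restrictions of divisorial valuations to subfields containing $k$ are divisorial, and so are extensions to finite extension fields.

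A \emph{form of weight $m$} on $L$, where $m\ge1$, is a non-zero element $\omega$ of $(\Omega^p_{L/k})^{\otimes m}$. Its \emph{log discrepancy} at $v=\lambda\ord_E$ is
$$
A(v,\omega)=\lambda\Big(1+\frac1m\ord_E\omega\Big).
$$
If $\theta$ has weight one and $g\in L^*$, then
\begin{equation}\label{e-mult}
A(v,g\theta^m)=A(v,\theta)+\frac{v(g)}{m}.
\end{equation}
If $L'/L$ is finite and $v'$ extends $v$, then the ramification index is at most $[L':L]$, and the Hurwitz formula says that
\begin{equation}\label{e-hurwitz}
A(v',\omega)=A(v,\omega).
\end{equation}
Finally, let $(X,B)$ be a pair with $k(X)=L$ and $K_X+B\sim_\Q f^*C$. There is a form $\omega$, of some weight $m$, with $\frac1m\Div_X\omega+B=f^*C$. Using $\omega$ to write down the canonical class on every model, we get
\begin{equation}\label{e-discrep}
a(E,X,B)=A(\ord_E,\omega)-\ord_E f^*C
\end{equation}
for all prime divisors $E$ over $X$.

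\subsection{Gauss valuations}
Let $u$ be a divisorial valuation of a function field $L_0$. Fix an extension of it to the algebraic closure $\overline{L}_0$, again written $u$. Its value group is $\Q$. For $a\in\overline L_0$ and $r\in\Q$, the \emph{Gauss valuation} $v_{a,r}$ of $\overline L_0(x)$ is given by
$$
v_{a,r}\Big(\sum_i h_i(x-a)^i\Big)=\min_i\{u(h_i)+ir\},\qquad h_i\in\overline L_0.
$$

\begin{lem}\label{l-gauss}
With this notation:
\begin{enumerate}
\item $v_{a,r}(x-b)=\min\{r,u(a-b)\}$, and $v_{a,r}=v_{b,r}$ whenever $u(a-b)\ge r$;
\item $v_{a,r}$ is divisorial on $L_0(x)$, and $A(v_{a,r},\theta\wedge dx)=A(u,\theta)+r$ for every form $\theta$ of weight one on $L_0$;
\item every extension $v$ of $u$ to $\overline L_0(x)$ which is divisorial on $L_0(x)$ is a Gauss valuation.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The formula is the definition. It implies the second claim, because an extension of $u$ is determined by its values on linear polynomials.

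(2) Choose $b\in\overline L_0$ with $u(b)=r$ and put $y=(x-a)/b$. If $u=\lambda\ord_E$ on $L_0(a,b)$, then $v_{a,r}=\lambda\ord_{E\times\A^1}$ on $L_0(a,b)(y)$. Since $\theta\wedge dx=b\,\theta\wedge dy$, the claim follows from \eqref{e-mult} and \eqref{e-hurwitz}.

(3) Comparing transcendence degrees, we find $h$ with $v(h)=0$ whose residue is transcendental over the residue field of $u$. Factor it as $h=b_0\prod y_i^{\pm1}$ with $y_i=(x-a_i)/b_i$, choosing the $b_i\in\overline L_0$ so that $v(y_i)=0$. Then $u(b_0)=0$, so some $y_i$ has transcendental residue. This means that $v(\sum_j h_jy_i^j)=\min_j u(h_j)$ for all $h_j\in\overline L_0$, that is, $v=v_{a_i,u(b_i)}$.
\end{proof}

\section{Bounding the discriminant}

The goal of this section is the following bound. It applies to all birational models of the base at once.

\begin{prop}\label{p-disc}
For every bounded family of couples $\mathcal P$ there is a natural number $N_0$ with the following property. Let $(X,B)$ and $f\colon X\to Z$ be as in Conjecture $S_{d,\epsilon,\mathcal P}$, with $B$ rational and $K_X+B\sim_\Q0/Z$. Then $t_D\ge\epsilon/N_0$ for every prime divisor $D$ over $Z$.
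\end{prop}

We begin with its field-theoretic counterpart. Let $K\subseteq L$ be function fields and let $w=\ord_D$ be a divisorial valuation of $K$ with value group $\Z$. Write $\Val(L,w)$ for the set of divisorial valuations of $L$ which restrict to $w$. For $v\in\Val(L,w)$ let $e(v)$ be the ramification index, so that $v=\frac1{e(v)}\ord_E$ for a prime divisor $E$. We call a form $\omega$ on $L$ \emph{$\epsilon$-lc over $w$} if
$$
A(v,\omega)\ge\frac{\epsilon}{e(v)}\qquad\text{for all }v\in\Val(L,w).
$$
The problem is to replace $e(v)$ by a constant. Put $s_n=1+3+\dots+3^n$.

\begin{lem}\label{l-key}
Let $K,w$ be as above, let $\eta$ be a form of weight one on $K$, and let $n\ge0$ and $c\ge2$ be integers. Assume that
\begin{itemize}
\item $L$ is an extension of degree $\le c$ of the rational function field $K(\mathbf x)=K(x_1,\dots,x_n)$,
\item $P\in K[\mathbf x]$ is a non-zero polynomial of degree $\le c$,
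\item $g\in L^*$ is integral over $K[\mathbf x,1/P]$, and
\item $\omega=g\,(\eta\wedge dx_1\wedge\dots\wedge dx_n)^m$ is $\epsilon$-lc over $w$, where $\epsilon>0$.
\end{itemize}
Then $A(v,\omega)\ge\epsilon/c^{s_n}$ for all $v\in\Val(L,w)$.
\end{lem}
\begin{proof}
We use induction on $n$, allowing all the other data, including $K$ and $w$, to vary.

\emph{Step 1.} We reduce to the case $L=K(\mathbf x)$. Let $T^l+g_1T^{l-1}+\dots+g_l$ be the minimal polynomial of $g$ over $K(\mathbf x)$. The $g_i$ lie in $K[\mathbf x,1/P]$ because this ring is normal. For each $i$ with $g_i\ne0$ put
$$
\omega_i=g_i\,(\eta\wedge dx_1\wedge\dots\wedge dx_n)^{im}.
$$
Take $\nu\in\Val(K(\mathbf x),w)$ and extend it to an algebraic closure. As $v$ runs over the extensions of $\nu$ to $L$, the numbers $v(g)$ run over the values of the roots of the minimal polynomial. Let $\mu$ be the least of these. Then $\nu(g_i)\ge i\mu$ for all $i$, with equality when $i$ is the number of roots of value $\mu$. By \eqref{e-mult} and \eqref{e-hurwitz},
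$$
\min_{v\text{ extending }\nu}A(v,\omega)=\min_i A(\nu,\omega_i).
$$
Since $e(v)\le c\,e(\nu)$, this shows that each $\omega_i$ is $\frac\epsilon c$-lc over $w$. It also shows that it is enough to prove the required bound for each $\omega_i$.

So from now on $L=K(\mathbf x)$ and $g\in K[\mathbf x,1/P]$, the form $\omega$ is only assumed to be $\frac\epsilon c$-lc over $w$, and we must show that $A(v,\omega)\ge\epsilon/c^{s_n}$. If $n=0$, then $v=w$ and $e(v)=1$, and we are done. Assume $n\ge1$.

\emph{Step 2.} We move $v$ to a Gauss valuation determined by two roots of $P$. Removing repeated factors of $P$ and multiplying it by general linear polynomials, we may assume that $P$ is square-free of degree exactly $c$. After a general $k$-linear change of the $x_i$ and a rescaling of $P$, the coefficient of $x_n^c$ is $1$. Put $\mathbf x'=(x_1,\dots,x_{n-1})$ and $L_0=K(\mathbf x')$. Then
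$$
P=\prod_{i=1}^c(x_n-a_i),\qquad g=g_0\prod_{b\in\overline L_0}(x_n-b)^{m_b},
$$
where the $a_i\in\overline L_0$ are distinct and integral over $K[\mathbf x']$, where $g_0\in L_0$, and where $m_b\ge0$ unless $b$ is one of the $a_i$.

Fix $v\in\Val(L,w)$, extend it to $\overline L_0(x_n)$, and let $u$ be the restriction to $\overline L_0$. Put $\theta=\eta\wedge dx_1\wedge\dots\wedge dx_{n-1}$. By Lemma \ref{l-gauss}, $v$ is one of the Gauss valuations $v_{a,r}$, all of these restrict to members of $\Val(L,w)$, and
$$
A(v_{a,r},\omega)=A(u,\theta)+\frac{u(g_0)}m+r+\sum_b\frac{m_b}{m}\min\{r,u(a-b)\}.
$$
Fix any $a$ and regard the right side as a function of $r\in\R$. It is non-negative, since it is continuous and is positive at rational $r$. The numbers $u(a-a_i)$ with $a_i\ne a$ form a finite set, which is non-empty as $c\ge2$. They divide $\R$ into closed intervals and two half-lines. On each piece our function is concave, because the terms with $m_b<0$ are affine there. A concave function which is bounded below on a closed interval or half-line takes its minimum at an endpoint. Hence the minimum over $\R$ is attained at $r=u(a-a_i)$ for some $a_i\ne a$.

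Apply this first with an $a$ for which $v=v_{a,r}$. By Lemma \ref{l-gauss}(1), the minimising valuation has the form $v_{a_i,r'}$. Now apply it again with $a=a_i$. Neither move increases $A(v,\omega)$. So after renumbering the roots it suffices to treat
$$
v=v_{a_1,\,u(a_2-a_1)}.
$$

\emph{Step 3.} We enlarge the base field. Put
$$
y=\frac{x_n-a_1}{a_2-a_1},\qquad K'=K(y),\qquad L'=L(a_1,a_2)=K'(\mathbf x')(a_1,a_2).
$$
Since $y$ is transcendental over $\overline L_0$, the field $K'(\mathbf x')$ is a rational function field in $n-1$ variables over $K'$, and $L'$ has degree $\le c^2$ over it. By the choice of $v$ we have $v(\sum h_jy^j)=\min w(h_j)$ for $h_j\in K$. Thus $w':=v|_{K'}$ equals $\ord_{D\times\A^1}$, and its value group is again $\Z$.

Every $v'\in\Val(L',w')$ restricts to a member of $\Val(L,w)$, and $e(v')\ge e(v'|_L)$. By \eqref{e-hurwitz}, $\omega$ is therefore $\frac\epsilon c$-lc over $w'$ as a form on $L'$. With $\eta'=\eta\wedge dy$ we have
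$$
\omega=g'\,(\eta'\wedge dx_1\wedge\dots\wedge dx_{n-1})^m,\qquad g'=\pm(a_2-a_1)^m g.
$$
To control the poles of $g'$, consider
$$
P'=\prod_{i\ne j}P\big(\mathbf x',\,a_i+y(a_j-a_i)\big)=\prod_{i\ne j}\ \prod_{h=1}^c\big(a_i-a_h+y(a_j-a_i)\big).
$$
It is non-zero. As a polynomial in $a_1,\dots,a_c$ over $\Z[y]$, it is symmetric and homogeneous of degree $c^2(c-1)$. The $i$-th elementary symmetric function of the roots is, up to sign, a coefficient of $P$, so it is a polynomial of degree $\le i$ in $\mathbf x'$. Hence $P'\in K'[\mathbf x']$ and $\deg P'\le c^3$.

The $a_i$ and $x_n=a_1+y(a_2-a_1)$ are integral over $K'[\mathbf x']$. So are all the factors in the first expression for $P'$, and the factor with $(i,j)=(1,2)$ is $P$ itself. Thus $1/P$, and with it $g'$, is integral over $K'[\mathbf x',1/P']$. The induction hypothesis applies to $K',w',L',P',g'$, with $c^3$ in place of $c$ and $\epsilon/c$ in place of $\epsilon$. It gives
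$$
A(v,\omega)\ge\frac{\epsilon}{c\cdot c^{3s_{n-1}}}=\frac{\epsilon}{c^{s_n}}.
$$
\end{proof}

It remains to present the generic fibre of $f$ in the way the lemma requires. The polarisations which bound the closed fibres need not come from a divisor on $X$, so we first replace them by intrinsic ones.

Call a couple $(F,D_F)$ of positive dimension \emph{admissible} if $-K_F$ is big and $D_F=\Supp B_F$ for some klt pair $(F,B_F)$ with $K_F+B_F\sim_\Q0$. Isomorphisms in codimension one preserve admissibility. Indeed, they preserve sections of Weil divisors, and by \eqref{e-discrep} with $C=0$ they preserve the log discrepancies of $(F,B_F)$.

\begin{lem}\label{l-model}
Let $\mathcal P$ be a bounded family of couples. There is an integer $c\ge2$ such that for every admissible $(F,D_F)\in\mathcal P$ the following hold for some $1\le l\le c$:
\begin{enumerate}
\item $|l(K_F+D_F)|$ maps $F$ birationally onto a projective variety $Y_F$ of degree $\le c$;
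\item this map identifies a smooth open subset of $F\setminus D_F$ with an open subset $V_F\subset Y_F$, and the prime divisors of $Y_F$ outside $V_F$ have total degree $\le c$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $G\subset S\to T$ as in \ref{s-bounded}. By Noetherian induction we may assume that $T$ is a variety in which the points corresponding to admissible members of $\mathcal P$ are dense, and we are free to shrink $T$. So we may assume that $T$ is smooth, that $S\to T$ is a flat contraction with normal fibres, and that $G$ is a reduced divisor. Let $W\to S$ be a log resolution of $(S,G)$, and let $\Gamma$ be the sum of the birational transform of $G$ and the reduced exceptional divisor. After shrinking $T$, Theorem \ref{t-inv} applies to $(W,\Gamma)\to T$, each $W_t\to S_t$ is birational, and $\Gamma_t$ contains its exceptional divisors and the birational transform of $G_t$.

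Choose $t$ so that $(F,D_F)=(S_t,G_t)$ is admissible, and let $K_{W_t}+\Theta\sim_\Q0$ be the pullback of $K_F+B_F$. Then $\Theta$ is supported in $\Gamma_t$ and has coefficients $<1$. Since $-K_F$ is big and $\Gamma_t$ contains the exceptional divisors,
$$
-K_{W_t}+j\Gamma_t\sim_\Q\Theta+j\Gamma_t
$$
is big for $j\gg0$. Hence $\Gamma_t$ is big. So is $K_{W_t}+\Gamma_t\sim_\Q\Gamma_t-\Theta$, as the right side is at least a positive multiple of $\Gamma_t$.

By Theorem \ref{t-inv}, $K_W+\Gamma$ is big on the generic fibre, and so is its pushdown $K_S+G$. Thus for some $l$ the map $S\bir Y\subset\PP^q_T$ attached to $l(K_S+G)$ in \ref{s-systems} is birational. Choose a non-empty open subset of $S\setminus G$, smooth over $T$, which maps isomorphically onto an open subset $V\subset Y$. After shrinking $T$, the set $V$ meets every fibre, and $Y$ and the reduced scheme $Y\setminus V$ are flat over $T$. The degrees of their fibres are then constant, which gives (1) and (2).
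\end{proof}

\begin{proof}[Proof of Proposition \ref{p-disc}]
\emph{Step 1.} Put $K=k(Z)$, $L=k(X)$, $w=\ord_D$, and $n=\dim X-\dim Z$. Write $K_X+B\sim_\Q f^*C$, choosing $C$ so that its support does not contain the centre of $D$. Take a form $\omega$ of weight $m$ with $\frac1m\Div_X\omega+B=f^*C$. Each $v=\frac1{e(v)}\ord_E$ in $\Val(L,w)$ has a centre on $X$ because $f$ is proper, and \eqref{e-discrep} gives $A(v,\omega)=a(E,X,B)/e(v)$. Therefore $\omega$ is $\epsilon$-lc over $w$, and
$$
t_D=\inf_{v\in\Val(L,w)}A(v,\omega).
$$
If $n=0$, then $L=K$ and $t_D\ge\epsilon$. Assume $n\ge1$, and let $c$ be given by Lemma \ref{l-model}. We will check the remaining hypotheses of Lemma \ref{l-key} with $c^2$ in place of $c$. They involve only $K$, $L$ and $\omega$, so we may now shrink $Z$ freely.

\emph{Step 2.} Fix a form $\eta$ of weight one on $K$ and write $\omega=\eta^m\otimes\rho$ with $\rho\in(\Omega^n_{L/K})^{\otimes m}$. On a general fibre $F=X_z$, the form $\rho|_F$ has divisor $-mB_F$, and $(F,\Supp B_F)$ is admissible. This couple is isomorphic in codimension one to some $(F',D_{F'})\in\mathcal P$, which is then admissible too. Moreover, $\rho|_F$ is regular on the smooth locus of $F'\setminus D_{F'}$.

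Lemma \ref{l-model} assigns a number $l\le c$ to $(F',D_{F'})$, and one value of $l$ occurs for a dense set of points $z$. Let $X\bir Y\subset\PP^q_Z$ be the map attached to $l(K_X+\Supp B)$ in \ref{s-systems}. For general $z$ in our dense set, the systems $|l(K_F+\Supp B_F)|$ and $|l(K_{F'}+D_{F'})|$ coincide, so $Y_z=Y_{F'}$ up to a projective transformation. Hence $X\bir Y$ is birational, and the generic fibre $Y_K\subset\PP^q_K$ has degree $p\le c$.

Let $\Sigma\subset Y$ be the closure of the reduced divisor of poles of $\rho$ on the smooth locus of $Y\to Z$. For general $z$, the fibre $\Sigma_z$ is reduced, has the same degree as $\Sigma_K$, and consists of divisors along which $\rho|_{Y_z}$ has a pole. If we take such a $z$ in our dense set, these divisors lie outside $V_{F'}$. Thus $\deg\Sigma_K\le c$.

\emph{Step 3.} As $K$ is infinite, we can choose homogeneous coordinates $\xi_0,\dots,\xi_q$ on $\PP^q_K$ so that $\xi_0,\dots,\xi_n$ have no common zero on $Y_K$. They define a finite morphism $Y_K\to\PP^n_K$ of degree $p$. Put $x_i=\xi_i/\xi_0$ and $\mathbf x=(x_1,\dots,x_n)$. The coordinate ring $R$ of $Y_K\cap\{\xi_0\ne0\}$ is finite over $K[\mathbf x]$, and $[L:K(\mathbf x)]=p$.

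A general $K$-linear combination $\alpha$ of $x_1,\dots,x_q$ generates $L$ over $K(\mathbf x)$. The linear form $\xi_0\alpha$ is integral over the graded ring $K[\xi_0,\dots,\xi_n]$. So the minimal polynomial of $\alpha$ is $T^p+h_1T^{p-1}+\dots+h_p$ with $h_i\in K[\mathbf x]$ and $\deg h_i\le i$. Its discriminant $\Delta\in K[\mathbf x]$ is non-zero of degree $\le p(p-1)$. The ring $K[\mathbf x,\alpha,1/\Delta]$ is \'etale over $K[\mathbf x]$, hence normal, and therefore equals $R[1/\Delta]$.

The image of $\Sigma_K$ in $\PP^n_K$ is empty or a hypersurface of degree $\le c$. Let $Q\in K[\mathbf x]$ be an equation of its affine part, and put $P=\Delta Q$. Then $\deg P\le c(c-1)+c=c^2$. On the smooth $K$-variety $\Spec R[1/P]$, the form $\rho$ has no poles and $dx_1\wedge\dots\wedge dx_n$ generates the canonical sheaf. Therefore
$$
\omega=g\,(\eta\wedge dx_1\wedge\dots\wedge dx_n)^m\qquad\text{with } g\in R[1/P],
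$$
and $g$ is integral over $K[\mathbf x,1/P]$. Lemma \ref{l-key} now gives $t_D\ge\epsilon/c^{2s_n}$. Since $n$ is the dimension of a member of $\mathcal P$, the denominator is bounded in terms of $\mathcal P$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $N_0$ be given by Proposition \ref{p-disc}. We show that $N=4N_0$ works. Let $(X,B)$ and $f\colon X\to Z$ be as in Conjecture $S_{d,\epsilon,\mathcal P}$. We may assume $\dim Z>0$, and then necessarily $\epsilon\le1$.

\emph{Step 1.} Suppose that $B$ is rational and $K_X+B\sim_\Q0/Z$, say
$$
K_X+B=f^*C+\tfrac1m\Div h
$$
with $C$ a $\Q$-Cartier divisor and $h\in k(X)^*$. We find $M_Z\ge0$ such that $(Z,B_Z+M_Z)$ is $\frac{\epsilon}{2N_0}$-lc.

A multiple of $C$ is a difference of very ample divisors, so $C$ extends to a $\Q$-Cartier divisor on some normal projective compactification $\overline Z$ of $Z$. Extend $f$ to a contraction $\overline X\to\overline Z$, and define $\overline B$ on $\overline X$ by the displayed formula. Nothing has changed over $Z$. So Theorem \ref{t-ambro} applies to $(\overline X,\overline B)\to\overline Z$, since it restricts the coefficients and singularities only over the generic point.

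By Kodaira's lemma, the nef and big divisor of that theorem is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor. Pull the effective one back and restrict over $Z$. We obtain a resolution $\sigma\colon Z'\to Z$ and a $\Q$-divisor $G\ge0$ on $Z'$ such that $M_{Z'}-sG$ is semi-ample for all rational $s\in(0,1]$. Both $M_{Z'}$ and $K_{Z'}+B_{Z'}$ pull back to their counterparts on higher resolutions, so we may assume that $\Supp B_{Z'}\cup\Supp G$ has simple normal crossings.

By Proposition \ref{p-disc}, the coefficients of $B_{Z'}$ are $\le1-\epsilon/N_0$. Take $s$ small, and let $H$ be $\frac1j$ times a general member of $|j(M_{Z'}-sG)|$, for $j$ large and divisible. Then $B_{Z'}+sG+H$ has simple normal crossing support and coefficients $\le1-\frac{\epsilon}{2N_0}$. Put $M_Z=\sigma_*(sG+H)\ge0$. From $K_{Z'}+B_{Z'}+sG+H\sim_\Q\sigma^*C$ we get $K_Z+B_Z+M_Z\sim_\Q C$ and
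$$
K_{Z'}+B_{Z'}+sG+H=\sigma^*(K_Z+B_Z+M_Z).
$$
So $M_Z$ represents the moduli part, and $(Z,B_Z+M_Z)$ is $\frac{\epsilon}{2N_0}$-lc.

\emph{Step 2.} In general, write
$$
K_X+B=\sum_j\alpha_j\Div h_j+f^*C,\qquad C=\sum_l\beta_lC_l,
$$
with $h_j\in k(X)^*$, Cartier divisors $C_l$, and real numbers $\alpha_j,\beta_l$. This is a finite system of linear equations, defined over $\Q$, in the $\alpha_j$, the $\beta_l$ and the non-zero coefficients of $B$. Our solution is therefore a convex combination of rational solutions arbitrarily close to it. The coefficients of the pullback of $K_X+B$ to a fixed log resolution vary continuously with the solution. Hence $B=\sum r_iB^i$ and $C=\sum r_iC^i$, where $r_i>0$, $\sum r_i=1$, and
\begin{itemize}
\item $B^i$ and $C^i$ are rational and $K_X+B^i\sim_\Q f^*C^i$,
\item $(X,B^i)$ is an $\frac\epsilon2$-lc pair with $\Supp B^i=\Supp B$.
\end{itemize}
Each $(X,B^i)\to Z$ satisfies the hypotheses of $S_{d,\epsilon/2,\mathcal P}$. By Step 1 there is $M^i_Z\ge0$ such that $K_Z+B^i_Z+M^i_Z\sim_\Q C^i$ and $(Z,B^i_Z+M^i_Z)$ is $\frac{\epsilon}{4N_0}$-lc. Put $\Theta=\sum r_i(B^i_Z+M^i_Z)$. Then $(Z,\Theta)$ is $\frac{\epsilon}{4N_0}$-lc and $K_Z+\Theta\sim_\R C$.

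By \eqref{e-threshold}, each $t_D$ is an infimum of affine functions of $B$, so it is concave in $B$. This gives $B_Z\le\sum r_iB^i_Z\le\Theta$. Thus $M_Z:=\Theta-B_Z$ is an effective representative of the moduli part, and $(Z,B_Z+M_Z)$ is $\frac\epsilon N$-lc.
\end{proof}

\end{document}
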